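\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\End}{\mathrm{End}}
\renewcommand{\Vec}{\mathrm{Vec}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Central series and centralizers in braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gelaki and Nikshych that the lower
central series of a pseudounitary modular category is the centralizer of its
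upper central series. The proof restricts the double braiding to a direct
summand and applies Schur's lemma. It uses no Verlinde formula, twist or
trace, and it applies to every braided fusion category with trivial M\"uger
center.
\end{abstract}
\maketitle

\section{Introduction}

Many notions of finite group theory have counterparts for fusion categories.
In \cite{GN}, S.~Gelaki and D.~Nikshych attached to a braided fusion category
$\C$ an upper central series $\C^{(n)}$ and a lower central series $\C_{(n)}$.
Their main result on these series, \cite[Theorem 6.8]{GN}, says that if $\C$
is pseudounitary and modular then
\[
(\C^{(n)})'=\C_{(n)}\qquad\text{for all } n\geq 0,
\]
where the prime denotes the centralizer of M.~M\"uger \cite{Mu}. Our aim is to
simplify the proof of this theorem.

The argument in \cite{GN} is numerical. It relies on the Verlinde formula, the
unitarity of the $S$-matrix, the positivity of dimensions, and the double
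centralizer theorem. The simplest earlier proof that we know is due to
V.~Drinfeld, S.~Gelaki, D.~Nikshych and V.~Ostrik \cite[Section 3.3]{DGNO}; see
also \cite[Section 8.22]{EGNO}. They show, for simple objects $X,Y$ of any
braided fusion category, that $X\ot X^*$ centralizes $Y$ if and only if the
double braiding of $X$ and $Y$ is a scalar. The generality of the statements
below is theirs, and so is the idea of passing through a scalar double
braiding. Their proof, which we summarize from memory, has three steps. The
hexagon axiom is rewritten as an equation between one double braiding and the
inverse of another. A partial trace is applied to this equation, which requires
an isomorphism $X\cong X^{**}$ with non-zero trace. Finally, one computes how
the scalar changes when an object is replaced by its dual.

We replace these steps by the following observation. The object $X$ is a retract
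of $X\ot X^*\ot X$ by maps that are the identity on the first factor. If
$X\ot X^*$ centralizes $Y$, then the double braiding of this triple product with
$Y$ is also the identity on the first factor. So the double braiding of $X$ and
$Y$ acts on $Y$ alone, and is a scalar. We never need to compute this scalar.
The gain over \cite{DGNO} lies entirely in this argument
(Lemma~\ref{exchange}); in both proofs the rest is formal.

Section 2 contains the definitions and three standard rules for the double
braiding (Lemma~\ref{rules}). In Section 3 we prove Lemma~\ref{exchange} and
deduce the theorem (Theorem~\ref{main}). We then recover the applications to
nilpotent braided categories given in \cite{GN}. No result of \cite{GN} is used.

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic zero. We suppress
associativity and unit constraints, and refer to \cite{EGNO} for terminology.

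\subsection{Fusion categories and their central series}

Let $\C$ be a braided fusion category with unit object $\be$. If $X$ is simple
then $X^*$ is simple, and $\End(X)=k$ by Schur's lemma. The evaluation
$X^*\ot X\to\be$ and the coevaluation $\be\to X\ot X^*$ are non-zero, so by
semisimplicity $\be$ is a direct summand of $X^*\ot X$ and of $X\ot X^*$.

A \emph{fusion subcategory} is a full subcategory that contains $\be$ and is
closed under direct sums, direct summands and tensor products. Such a
subcategory is also closed under duals \cite[Corollary 4.11.4]{EGNO}. The
smallest one is denoted by $\Vec$.

\begin{definition}[\cite{GN}]
Let $\K\subseteq\C$ be a fusion subcategory. Its \emph{adjoint} $\K_{ad}$ is the
fusion subcategory generated by the objects $Y\ot Y^*$ with $Y\in\K$ simple. Its
\emph{commutator} $\K^{co}$ is the fusion subcategory generated by the simple
objects $X\in\C$ with $X\ot X^*\in\K$. The \emph{upper} and \emph{lower central
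series} of $\C$ are given by
\[
\C^{(0)}=\C,\quad \C^{(n+1)}=(\C^{(n)})_{ad},\qquad
\C_{(0)}=\Vec,\quad \C_{(n+1)}=(\C_{(n)})^{co}.
\]
If $\C^{(n)}=\Vec$ for some $n$, then $\C$ is \emph{nilpotent}, and the least
such $n$ is its \emph{class}.
\end{definition}

For simple $X$ the unit occurs once in $X\ot X^*$, so $X\ot X^*\in\Vec$ exactly
when $X$ is invertible. Hence $\C_{(1)}$ is the maximal pointed subcategory
$\C_{pt}$, as in \cite{GN}.

\subsection{Centralizers}\label{centralizers}

Let $c$ be the braiding of $\C$, and write
\[
m_{U,W}=c_{W,U}\,c_{U,W}\in\End(U\ot W)
\]
for the double braiding. Objects $U$ and $W$ \emph{centralize} each other if
$m_{U,W}=\id$. The \emph{centralizer} $\K'$ of a subcategory $\K$ consists of
the objects that centralize every object of $\K$.

\begin{lemma}\label{rules}
Let $U,V,W\in\C$ and $\lambda\in k$.
\begin{enumerate}
\item[(1)] If $m_{U,W}=\lambda\,\id$ then $m_{W,U}=\lambda\,\id$.
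\item[(2)] If $i:U\to V$ and $p:V\to U$ satisfy $pi=\id_U$ then
\[
m_{U,W}=(p\ot\id_W)\,m_{V,W}\,(i\ot\id_W).
\]
\item[(3)] If $m_{U,W}=\lambda\,\id$ then
$m_{U\ot V,W}=\lambda\,\id_U\ot m_{V,W}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $m_{W,U}=c_{U,W}\,m_{U,W}\,c_{U,W}^{-1}$. Part (2) is
naturality of the braiding. Part (3) follows from the hexagon axioms, which give
\[
m_{U\ot V,W}=(\id_U\ot c_{W,V})\,(m_{U,W}\ot\id_V)\,(\id_U\ot c_{V,W}).
\qedhere
\]
\end{proof}

Since $m_{\be,W}=\id$ and the braiding is additive, the lemma shows that the
objects centralizing a given object $W$ form a fusion subcategory. In
particular, $\K'$ is a fusion subcategory, and an object lies in $\K'$ as soon
as it centralizes a set of generators of $\K$.

A \emph{modular category} is a braided fusion category with a spherical
structure for which the matrix $s_{XY}=\mathrm{tr}(m_{X,Y})$, indexed by the
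simple objects, is invertible. In such a category $\C'=\Vec$. Indeed, the row of
a simple object $X\in\C'$ is $d(X)$ times the row of $\be$, where $d$ is the
dimension. This forces $X\cong\be$.

\begin{remark}
For pseudounitary $\C$, M\"uger's condition $m_{X,Y}=\id$ is used in \cite{GN}
in the form $s_{XY}=d(X)d(Y)$. The two forms agree
(cf.\ \cite[Proposition 2.5]{Mu}): $m_{X,Y}$ acts by a root of unity on each
simple summand of $X\ot Y$, and these summands have positive dimensions adding
up to $d(X)d(Y)$.
\end{remark}

\section{The lower and upper central series of a braided fusion category}

\subsection{The centralizer of the upper central series}

Let $\C$ be any braided fusion category.

\begin{lemma}\label{exchange}
Let $X,Y\in\C$ be simple. Then $X\ot X^*$ centralizes $Y$ if and only if $X$
centralizes $Y\ot Y^*$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove one implication. Suppose that $X\ot X^*$
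centralizes $Y$. Choose $i:\be\to X^*\ot X$ and $p:X^*\ot X\to\be$ with
$pi=\id_\be$. By Lemma~\ref{rules}(2), and then by Lemma~\ref{rules}(3) with
$U=X\ot X^*$,
\begin{align*}
m_{X,Y}
&=(\id_X\ot p\ot\id_Y)\;m_{X\ot X^*\ot X,\,Y}\;(\id_X\ot i\ot\id_Y)\\
&=\id_X\ot\bigl[(p\ot\id_Y)(\id_{X^*}\ot m_{X,Y})(i\ot\id_Y)\bigr].
\end{align*}
The bracket lies in $\End(Y)=k$, so $m_{X,Y}$ is a scalar.

The objects centralizing $X\ot X^*$ form a fusion subcategory, so the same
argument applies to $Y^*$. Thus $m_{Y,X}$ and $m_{Y^*,X}$ are scalars, and by
Lemma~\ref{rules}(3) so is $m_{Y\ot Y^*,X}$. On the summand $\be\ot X$ of
$Y\ot Y^*\ot X$ it restricts to $m_{\be,X}=\id$, so this last scalar is $1$.
\end{proof}

\begin{proposition}\label{adco}
For every fusion subcategory $\K\subseteq\C$ we have $(\K_{ad})'=(\K')^{co}$.
\end{proposition}

\begin{proof}
A simple object $X$ lies in $(\K_{ad})'$ if and only if it centralizes
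$Y\ot Y^*$ for all simple $Y\in\K$. By Lemma~\ref{exchange} this means that
$X\ot X^*\in\K'$. So the simple objects of $(\K_{ad})'$ are exactly the
generators of $(\K')^{co}$.
\end{proof}

\begin{theorem}\label{main}
Let $\C$ be a braided fusion category with $\C'=\Vec$, for example any modular
category. Then $(\C^{(n)})'=\C_{(n)}$ for all $n\geq 0$.
\end{theorem}

\begin{proof}
The case $n=0$ is the hypothesis. By Proposition~\ref{adco}, the sequence
$(\C^{(n)})'$ satisfies the recursion that defines $\C_{(n)}$.
\end{proof}

\begin{remark}
The bracket in the proof of Lemma~\ref{exchange} does the job of a normalized
partial trace. The first half of that proof, however, also works in a
non-semisimple braided tensor category, where $\be$ need not split off and all
traces on $X$ may vanish. Let $X\neq 0$, and let $Y$ be a simple object
centralizing $X\ot X^*$. Consider the epimorphism $e=\ev_X\ot\id_Y$ and put
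$g=e\,(\id_{X^*}\ot m_{X,Y})$. Naturality and Lemma~\ref{rules}(3) give
\[
m_{X,Y}\,(\id_X\ot e)=\id_X\ot g.
\]
The functor $X\ot-$ is exact and faithful, so $g$ vanishes on the kernel of $e$.
Hence $g=\lambda e$ with $\lambda\in\End(Y)=k$. Cancelling the epimorphism
$\id_X\ot e$ gives $m_{X,Y}=\lambda\,\id$.
\end{remark}

\subsection{Consequences}

M\"uger's double centralizer theorem \cite[Theorem 3.2]{Mu} states that
$\K''=\K$ for every fusion subcategory $\K$ of a modular category. As in
\cite{GN}, it allows one to read Theorem~\ref{main} in the other direction.

\begin{corollary}
If $\C$ is modular then $(\C_{(n)})'=\C^{(n)}$ for all $n\geq 0$. In
particular, $(\C_{pt})'=\C_{ad}$.
\end{corollary}

The remaining statements need only Lemma~\ref{exchange}.

\begin{corollary}\label{transfer}
Let $\A,\B$ be fusion subcategories of a braided fusion category, and let
$n\geq 0$. Then $\A^{(n)}$ centralizes $\B$ if and only if $\A$ centralizes
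$\B^{(n)}$.
\end{corollary}

\begin{proof}
For $n=1$, apply Lemma~\ref{exchange} to all simple $X\in\A$ and $Y\in\B$. The
general case follows by using this case $n$ times.
\end{proof}

The next corollary contains \cite[Corollary 6.10]{GN} and the non-trivial
direction of \cite[Theorem 6.11]{GN}. We use that the center $\Z(\C)$ of a
fusion category is a braided fusion category \cite[Theorem 2.15]{ENO}.

\begin{corollary}
Let $\C$ be a nilpotent braided fusion category of class $r$.
\begin{enumerate}
\item[(1)] If $2n\geq r$ then $\C^{(n)}$ is symmetric.
\item[(2)] The center $\Z(\C)$ is nilpotent of class at most $2r$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The category $(\C^{(n)})^{(n)}=\Vec$ centralizes $\C$. By
Corollary~\ref{transfer}, $\C^{(n)}$ centralizes $\C^{(n)}$.

(2) Let $\C_+,\C_-\subseteq\Z(\C)$ be the copies of $\C$ formed by the objects
$(X,c_{X,-})$ and $(X,c_{-,X}^{-1})$, respectively. An object $(V,\sigma)$
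centralizes $\C_+$ if and only if $c_{X,V}\,\sigma_X=\id$ for all $X$, so
$\C_+'=\C_-$. Since $\C_+^{(r)}=\Vec$ centralizes $\Z(\C)$,
Corollary~\ref{transfer} gives $\Z(\C)^{(r)}\subseteq\C_-$. Therefore
$\Z(\C)^{(2r)}\subseteq\C_-^{(r)}=\Vec$.
\end{proof}

\end{document}
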